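\documentclass[11pt]{article}

\usepackage[a4paper, left=23mm,right=23mm, top=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mad}{mad}

\begin{document}

\title{Beyond the threshold in the mad partition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mad(G)$ denote the maximum average degree of a graph $G$. Grzesik, Kopfov\'a, Kucheriya, Li and Prorok recently proved that if $\mad(G)<a+b$, then $V(G)$ splits into sets $A$ and $B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$. We strengthen this in two ways. First, for all positive reals $a,b$ it suffices that $\mad(G)\le a+b$, unless $a,b$ are integers and $G$ contains $K_{a+b+1}$, or $a=b=1$ and $G$ contains an odd cycle. Second, for $1<a\le b<2$ the threshold itself can be raised: $\mad(G)\le a+b+(2-b)^4/500$ suffices. Both results extend to more parts and to list colorings.

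As an application, for all $k\ge2$ and $d\ge1$, every graph $G$ with
\[\mad(G)\le \frac{2d+2}{d+2}\,k+\frac{1}{6(d+2)^2(d+3)}\]
is $k$-choosable with clustering $d+1$, and hence with defect $d$. This improves the bounds of Havet and Sereni and of Hendrey and Wood. It also follows that lists of the optimal size $\lfloor m/2\rfloor+1$ suffice to color graphs of maximum average degree at most $m$ with bounded clustering.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple. For disjoint sets $X,Y$ of vertices of a graph $G$, let $e(X)$ count the edges inside $X$ and let $e(X,Y)$ count the edges between $X$ and $Y$. The \emph{maximum average degree} of $G$ is
\[\mad(G):=\max_{\varnothing\ne X\subseteq V(G)}\frac{2e(X)}{|X|},\]
read as $-\infty$ for the graph without vertices. An \emph{$(a,b)$-partition} of $G$ is a partition $V(G)=A\cup B$ with $\mad(G[A])<a$ and $\mad(G[B])<b$.

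Hendrey, Norin and Wood~\cite[Problem~14]{Barbados} asked for the largest number $g(a,b)$ such that every graph with $\mad(G)<g(a,b)$ has an $(a,b)$-partition. Nadara and Smulewicz~\cite{NS} showed that $g(a,b)\ge a+b$ for $a\in\{1,2\}$. Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{GKKLP} proved this inequality for all positive reals, and noted that for integers $a,b$ the graph $K_{a+b+1}$ has no $(a,b)$-partition. Our first main result finds all obstructions at the threshold.

\begin{theorem}\label{thm:brooks}
Let $a,b$ be positive reals and let $G$ be a graph with $\mad(G)\le a+b$. Then $G$ has no $(a,b)$-partition if and only if $a,b$ are integers and $G$ contains $K_{a+b+1}$, or $a=b=1$ and $G$ contains an odd cycle.
\end{theorem}

When $a,b$ are integers and $\Delta(G)\le a+b$, this follows from the extension of Brooks' theorem due to Borodin~\cite{Borodin} and to Bollob\'as and Manvel~\cite{BM}.

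Our second main result raises the threshold for parameters below $2$, the range used in both coloring applications of~\cite{GKKLP}.

\begin{theorem}\label{thm:gap}
Let $1<a\le b<2$. Every graph $G$ with $\mad(G)\le a+b+(2-b)^4/500$ has an $(a,b)$-partition.
\end{theorem}

Borodin, Kostochka and Yancey~\cite{BKY} showed that $g(\frac43,\frac43)=\frac{14}{5}$. Cranston and Yancey~\cite{CY} determined $g(1,b)$ for $1<b<2$, and their value exceeds $1+b$. Since $g(a,b)=g(1,b)$ for $a\le1$ and $g(1,1)=2$, Theorem~\ref{thm:gap} shows that \emph{$(1,1)$ is the only pair with $a,b<2$ for which the bound of~\cite{GKKLP} is sharp}. For the case in which one part may be an arbitrary forest, see Choi, Kostochka and Yancey~\cite{CKY}.

We prove both theorems in a multi-part form with lists. Colors come from a finite set, and an \emph{$L$-coloring} gives each vertex $v$ a color from its list $L(v)$. It need not be proper.

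\begin{theorem}\label{thm:listbrooks}
Let a real $a_i>0$ be given for each color $i$. Let $G$ be a graph with non-empty lists such that $\mad(G)\le\sum_{i\in L(v)}a_i$ for every vertex $v$. Then $G$ has an $L$-coloring whose classes $V_i$ satisfy $\mad(G[V_i])<a_i$, unless $G$ has a subgraph $H$ whose vertices all have the same list $I$ and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $I=\{i\}$ and $H$ has average degree $a_i$;
\item $a_i$ is an integer for all $i\in I$ and $H$ is complete of order $1+\sum_{i\in I}a_i$;
\item $|I|=2$, $a_i=1$ for both $i\in I$, and $H$ is an odd cycle.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:listgap}
Let an integer $r_i\ge2$ be given for each color $i$. Let $s=\max_i r_i$ and let $n$ be the least common multiple of the numbers $r_i+1$. Let $G$ be a graph with lists of size $k\ge2$ such that
\[\mad(G)\le\sum_{i\in L(v)}\frac{2r_i}{r_i+1}+\frac1{6(s+1)^2(n+1)}\]
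for every vertex $v$. Then $G$ has an $L$-coloring in which every monochromatic component of color $i$ is a tree with at most $r_i$ vertices.
\end{theorem}

We apply Theorem~\ref{thm:listgap} to clustered and relaxed colorings. A graph is \emph{$k$-choosable with clustering $c$} (respectively, \emph{with defect $d$}) if, for all lists of size $k$, it has an $L$-coloring whose monochromatic components have order at most $c$ (respectively, maximum degree at most $d$). Hendrey and Wood~\cite{HW} proved that graphs with $\mad(G)\le m$ are $(\lfloor 2m/3\rfloor+1)$-choosable with clustering $O(m)$. We reduce the size of the lists to $\lfloor m/2\rfloor+1$, which is optimal by a construction of Havet and Sereni~\cite{HS}.

\begin{theorem}\label{thm:clustered}
Let $m>2$ and $k=\lfloor m/2\rfloor+1$. Every graph $G$ with $\mad(G)\le m$ is $k$-choosable with clustering $\lceil m/(2k-m)\rceil$.
\end{theorem}

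Without lists, and with clustering larger by one, this was proved in~\cite{GKKLP}. That argument can also be adapted to lists, but it does not give the following bound.

\begin{theorem}\label{thm:relaxed}
Let $k\ge2$ and $d\ge1$ be integers and let $\varepsilon_d=\frac1{6(d+2)^2(d+3)}$. Every graph $G$ with
\[\mad(G)\le\frac{2d+2}{d+2}\,k+\varepsilon_d\]
is $k$-choosable with clustering $d+1$, and hence with defect $d$. If all lists are equal, then the condition $\mad(G)<\frac{2d+2}{d+2}k+\lfloor k/2\rfloor\varepsilon_d$ is also sufficient.
\end{theorem}

The condition $\mad(G)<\frac{2d+2}{d+2}k$ for choosability with defect $d$ is due to Havet and Sereni~\cite{HS} for $k=2$, and to Hendrey and Wood~\cite{HW} for all $k$. For equal lists it was shown in~\cite{GKKLP} to give clustering $d+1$. When $d=1$ and the lists are equal, \cite{BKY} (combined with~\cite{GKKLP} if $k\ge3$) gives more than Theorem~\ref{thm:relaxed}. For general $d$ we know of no earlier improvement, even for two colors and without lists.

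\section{Proofs of the main results}

We start from the vertex labels and the potential function of~\cite{GKKLP}. Given positive \emph{labels} $c_v$ on the vertices, put
\[p_{uv}=\frac{c_u}{c_u+c_v}\]
for adjacent $u,v$. We regard $p_{uv}$ as the share of the edge $uv$ carried by $v$; note that $p_{uv}+p_{vu}=1$. For a function $q$ on the vertices we write $q(X)=\sum_{v\in X}q(v)$.

There are two further ingredients. One is a description of the minimizers of the potential, obtained by moving an uncolored vertex through the graph. Such moves are classical in the study of critical graphs~\cite{Gallai,BKT}, and related moves destroy regular components in~\cite{BM,Rabern}. The other is a choice of labels that controls the shares even after they are rounded up. This turns a strict inequality into a gain of fixed size.

\subsection{Labels}

Case (a) below is a version of the labeling lemma of~\cite{GKKLP} with vertex-dependent bounds.

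\begin{lemma}\label{lem:labels}
Let the number $\sigma$ and the function $\pi$ on $(0,1)$ be given by either
\[\textup{(a)}\quad \sigma=0,\ \ \pi(t)=t,\qquad\text{or}\qquad\textup{(b)}\quad \sigma=\frac1{n+1},\ \ \pi(t)=\sigma\lceil nt\rceil,\]
where $n\ge2$ is an integer. Let $G$ be a graph on $V$ and let $q\colon V\to\mathbb R$ satisfy $e(V)\le q(V)$ and
\[e(X)+\sigma\, e(X,V\setminus X)<q(X)\qquad\text{for all }\varnothing\ne X\subsetneq V.\]
Then there are labels $c_v>0$, and numbers $x_{uv}$ for the ordered pairs of adjacent vertices, such that
\[x_{uv}+x_{vu}=1,\qquad x_{uv}\ge\pi(p_{uv}),\qquad \sum_{u\in N(v)}x_{uv}\le q(v).\]
In case \textup{(a)}, necessarily $x_{uv}=p_{uv}$.
\end{lemma}

\begin{proof}
Define
\[\psi(t)=\int_0^t\Bigl(\pi\Bigl(\frac1{1+\exp(-z)}\Bigr)-\frac12\Bigr)\,dz.\]
The function $\pi$ is non-decreasing and left-continuous, and $\pi(t)+\pi(1-t)=1$ for all but finitely many $t$. So $\psi$ is convex and even, and its left derivative is the integrand. As $z\to\infty$, the integrand tends to $\frac12-\sigma$ at least exponentially fast. Hence $\psi(t)\ge(\frac12-\sigma)|t|-C$ for a constant $C$.

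Consider the convex function
\[\Psi(h)=\sum_{uv\in E(G)}\psi(h_u-h_v)+\sum_{v\in V}\Bigl(q(v)-\frac{d(v)}2\Bigr)h_v\]
on the orthant $[0,\infty)^V$. Since $q(V)\ge e(V)$, subtracting $\min h$ from all coordinates does not increase $\Psi$. If $\min h=0$, then $X_t=\{v:h_v>t\}$ is a non-empty proper subset of $V$ for $0\le t<\max h$, and
\[\Psi(h)+Ce(V)\ge\int_0^{\max h}\bigl(q(X_t)-e(X_t)-\sigma e(X_t,V\setminus X_t)\bigr)\,dt\ge\gamma\max h\]
for some $\gamma>0$ independent of $h$. Thus $\Psi$ attains its minimum over the orthant at some point $h$.

At this point $\Psi$ has a subgradient with non-negative coordinates. By the sum rule, there are subgradients $\xi_{uv}$ of $\psi$ at $h_u-h_v$, with $\xi_{vu}=-\xi_{uv}$, such that
\[q(v)-\frac{d(v)}2-\sum_{u\in N(v)}\xi_{uv}\ge0\qquad\text{for all }v.\]
Take $c_v=\exp(h_v)$ and $x_{uv}=\frac12+\xi_{uv}$. A subgradient is at least the left derivative, so $x_{uv}\ge\pi(p_{uv})$.
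\end{proof}

\subsection{Minimizers of the potential}\label{sec:min}

In this subsection we fix a graph $G$, labels $c_v$, lists $L(v)$, and \emph{capacities} $f_i(v)\ge0$ with $f_i(v)=0$ for $i\notin L(v)$. An $L$-coloring is \emph{good} if $e(X)<f_i(X)$ for every color $i$ and every non-empty set $X$ of vertices of color $i$. When the neighbors of $v$ are colored, the \emph{load} $\ell_i(v)$ is the sum of $p_{uv}$ over the neighbors $u$ of color $i$. We assume that
\begin{equation}\label{eq:star}
\text{for every $v$ and every coloring of $N(v)$, some $i\in L(v)$ has $\ell_i(v)\le f_i(v)$.}
\end{equation}

The \emph{potential} of an $L$-coloring $\varphi$ is
\[\Phi(\varphi)=\sum_{\substack{uv\in E(G)\\ \varphi(u)=\varphi(v)}}\frac{c_uc_v}{c_u+c_v}-\sum_{v}c_vf_{\varphi(v)}(v).\]
A monochromatic component of color $i$ is \emph{tight} if $\ell_i(v)=f_i(v)$ for all its vertices $v$. An $L$-coloring is \emph{optimal} if it minimizes $\Phi$ and, subject to that, the number of tight components. A \emph{state} is a partial coloring obtained from an optimal coloring by uncoloring one vertex of a tight component. This vertex is the \emph{hole}. In a state with hole $v$, a color $i\in L(v)$ is \emph{open} if $\ell_i(v)=f_i(v)$.

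\begin{lemma}\label{lem:states}
If there is no good coloring, then there is a state. In a state with hole $v$ we have $\ell_i(v)\ge f_i(v)$ for all $i\in L(v)$, and giving $v$ any open color yields an optimal coloring in which $v$ lies in a tight component.
\end{lemma}

\begin{proof}
Recoloring $v$ from $i$ to $j$ changes $\Phi$ by
\[c_v\bigl[(\ell_j(v)-f_j(v))-(\ell_i(v)-f_i(v))\bigr].\]
So in an optimal coloring the color $i$ of $v$ minimizes $\ell_i(v)-f_i(v)$ over $L(v)$, and $\ell_i(v)\le f_i(v)$ by~\eqref{eq:star}. A non-empty set $X$ of color $i$ therefore satisfies $e(X)\le\ell_i(X)\le f_i(X)$. Equality throughout forces $X$ to be a union of tight components. This proves the first assertion.

Now let $v$ lie in a tight component $K$. The minimum above is then $0$, which proves the second assertion. Recolor $v$ with another open color; this preserves $\Phi$. Each component of $K-v$ contains a neighbor of $v$ whose load has dropped, so it is not tight. Every other monochromatic component avoiding $v$ was a component before, with the same loads in its color. The number of tight components cannot decrease. Hence the new component of $v$ is tight and the new coloring is optimal.
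\end{proof}

Suppose that a neighbor $u$ of the hole $v$ has an open color. By Lemma~\ref{lem:states}, giving this color to $v$ and uncoloring $u$ produces another state. We say that the hole \emph{slides} to $u$.

Call a vertex $v$ \emph{low} if $\sum_{u\in N(v)}p_{uv}\le\sum_i f_i(v)$. Lemma~\ref{lem:states} shows that
\begin{equation}\label{eq:low}
\text{if the hole $v$ is low, then $\ell_i(v)=f_i(v)$ for all $i$, and all neighbors of $v$ have open colors.}
\end{equation}
So the hole can slide along any walk through low vertices.

The next definition is a real-valued analog of the hard pairs of Borodin, Kostochka and Toft~\cite{BKT}. Write $f=(f_i)_i$. The pair $(G,f)$ is \emph{hard} if $G$ is connected and $f=\sum_Bf^B$, where $B$ runs over the blocks of $G$, each $f^B$ vanishes outside $B$, and on $B$ it has one of three types.
\begin{itemize}
\item[(M)] For some color $i$ we have $f^B_i(V(B))=|E(B)|$ and $f^B_j\equiv0$ for $j\ne i$. Moreover, $f^B_i$ is positive at every vertex of $B$, unless $B$ is a single vertex.
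\item[(K)] $B$ is complete and $f^B_i\equiv n_i/2$, where the $n_i$ are non-negative integers with sum $|V(B)|-1$.
\item[(C)] $B$ is an odd cycle, $f^B_i\equiv\frac12$ for two colors $i$, and $f^B_i\equiv0$ for the others.
\end{itemize}
Every hard pair satisfies $|E(G)|=\sum_if_i(V(G))$.

We shall use Rubin's block lemma~\cite{ERT}: a $2$-connected graph that is neither complete nor an odd cycle contains an even cycle with at most one chord.

\begin{lemma}\label{lem:blocks}
Let $D$ be a set of low vertices that induces a connected graph and contains the hole of some state. Then for every block $B$ of $G[D]$, either all vertices of $B$ have the same label, or $B$ lies in a tight component of an optimal coloring. If $D=V(G)$, then $(G,f)$ is hard.
\end{lemma}

\begin{proof}
Fix a state with hole $v_0\in D$ and a spanning tree of $G[D]$. For $v\in D$, let $\varphi_v$ be the state obtained by sliding the hole along the tree from $v_0$ to $v$. For a block $B$, let $v_B$ be its vertex nearest to $v_0$ in $G[D]$. A \emph{$B$-state} is a state obtained from $\varphi_{v_B}$ by sliding the hole inside $B$. For $v\in V(B)$, the tree path from $v_0$ to $v$ passes through $v_B$ and then stays in $B$. Thus $\varphi_v$ is a $B$-state.

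In a $B$-state with hole $v$, let $f_i^B(v)$ be the sum of $p_{uv}$ over the neighbors $u\in V(B)$ of color $i$. All $B$-states agree outside $B$, so by~\eqref{eq:low} this number does not depend on the choice of the $B$-state with hole $v$. If $D=V(G)$, then evaluating in $\varphi_v$ gives $f_i(v)=\sum_{B\ni v}f_i^B(v)$. It remains to examine one block $B$.

The multiset of colors on $B$ is the same in all $B$-states. If $B$ is a single vertex, there is nothing to prove. If just one color occurs, then $f^B$ has type (M), and giving this color to the hole puts $B$ in a tight component. So assume that at least two colors occur. Then $B$ is $2$-connected. We show that its labels are equal and that $f^B$ has type (K) or (C).

Let $C=vu_1\ldots u_m$ be a cycle in $B$. Take a $B$-state with hole $v$, and let $\gamma_j$ be the color of $u_j$, with indices modulo $m$. Sliding the hole once around $C$ shifts these colors cyclically and changes nothing else. Suppose that $C$ has no chord at $v$. By~\eqref{eq:low}, the vector
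\[p_{u_1v}\,\mathbf e_{\gamma_{j+1}}+p_{u_mv}\,\mathbf e_{\gamma_j}\]
is then independent of $j$, where $\mathbf e_i$ is the unit vector of color $i$. In particular, so is the set $\{\gamma_j,\gamma_{j+1}\}$. Consequently,
\begin{equation}\label{eq:rot}
\text{either all $\gamma_j$ are equal, or two colors alternate, $C$ is odd and $c_{u_1}=c_{u_m}$.}
\end{equation}

If $B$ is an odd cycle, apply~\eqref{eq:rot} with the hole at each vertex. The two neighbors of any vertex have equal labels, so all labels are equal and $f^B$ has type (C).

If $B$ is complete, apply~\eqref{eq:rot} to the triangles at the hole $v$. Vertices of different colors have equal labels. As at least two colors occur, all labels on $B-v$ are equal. This holds for every $v$, so all labels on $B$ are equal and $f^B$ has type (K).

Otherwise $B$ contains an even cycle $C$ with at most one chord. In every $B$-state with the hole on $C$, the other vertices of $C$ have a single color: slide the hole along $C$ to a vertex that meets no chord, and apply~\eqref{eq:rot}. Take such a state, and let $z\in V(B)\setminus V(C)$ have a different color. By $2$-connectivity, $z$ lies on a path $P$ in $B$ that meets $C$ exactly in its two distinct ends $x,y$. One of the two arcs of $C$ between $x$ and $y$ has an inner vertex $w$. Let $C'$ be the cycle formed by $P$ and the other arc. Slide the hole along $C$ to $x$, and then make full rounds of $C'$ until $y$ receives the original color of $z$. The hole is now on $C$, while $y$ and $w$ have different colors, a contradiction.
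\end{proof}

\subsection{At the threshold}

We first prove a statement with arbitrary capacities. Here all colors are allowed at all vertices. This loses nothing, as a good coloring never gives $v$ a color $i$ with $f_i(v)=0$.

\begin{theorem}\label{thm:general}
Let $G$ be a graph with capacities $f_i\ge0$, and let $F=\sum_if_i$. Suppose that $e(X)\le F(X)$ for all $X\subseteq V(G)$. Then $G$ has no good coloring if and only if $(G[X],f|_X)$ is hard for some non-empty $X$.
\end{theorem}

\begin{proof}
We first check that a hard pair has no good coloring. Suppose it has one block, and take a coloring that uses no color of capacity zero. In type (M) the whole block violates the definition of a good coloring. In type (K) some $n_i+1$ vertices of color $i$ do, and in type (C) a monochromatic edge does.

A hard pair with more blocks is the sum of two smaller hard pairs sharing one vertex $v$. By induction, any coloring has a violating set in each of them. If one of these sets avoids $v$, it is violating for $f$. Otherwise they have the same color and their union is violating for $f$.

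For the converse, let $(G,f)$ be a counterexample with the fewest vertices, and let $V=V(G)$. Every proper induced subgraph has a good coloring, so $G$ is connected.

Suppose that $e(T)=F(T)$ for some $\varnothing\ne T\subsetneq V$. Fix a good coloring of $G[T]$. Choose $\eta\in(0,1)$ so that $e(X)+\eta\, e(X,V\setminus T)<f_i(X)$ for every $i$ and every non-empty $X\subseteq T$ of color $i$. For $v\notin T$, let $t_i(v)$ count the neighbors of $v$ in $T$ of color $i$, and put
\[f'_i(v)=\max\{0,\,f_i(v)-(1-\eta)t_i(v)\}.\]
For $Y\subseteq V\setminus T$, the hypothesis applied to $T\cup Y$ gives $e(Y)+e(Y,T)\le F(Y)$. Therefore
\[\sum_if_i'(Y)\ge e(Y)+\eta\, e(Y,T).\]
So $(G-T,f')$ satisfies the hypothesis. If $(G[Y],f'|_Y)$ were hard, then $e(Y,T)=0$ and $f'=f$ on $Y$, contrary to the choice of $G$. By minimality, $G-T$ has a good coloring for $f'$. A vertex $v$ of color $i$ in it has $f'_i(v)>0$, and so $f'_i(v)=f_i(v)-(1-\eta)t_i(v)$. Thus any $X\subseteq T$ and $Y\subseteq V\setminus T$ of color $i$, not both empty, satisfy
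\[e(X\cup Y)=\bigl(e(X)+\eta\, e(X,Y)\bigr)+\bigl(e(Y)+(1-\eta)e(X,Y)\bigr)<f_i(X)+f_i(Y).\]
We have found a good coloring of $G$, a contradiction.

Hence Lemma~\ref{lem:labels}(a) applies with $q=F$. With the resulting labels every vertex is low, and so~\eqref{eq:star} holds. Lemma~\ref{lem:states} provides a state, and Lemma~\ref{lem:blocks} with $D=V$ shows that $(G,f)$ is hard, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:listbrooks} and~\ref{thm:brooks}]
Put $f_i(v)=a_i/2$ for $i\in L(v)$, and $f_i(v)=0$ otherwise. Suppose that the required coloring does not exist. By Theorem~\ref{thm:general}, some $H=G[X]$ forms a hard pair with $f|_X$. Since $e(X)=F(X)$, we have $F(v)=\frac12\mad(G)>0$ for every $v\in X$. So $H$ has an edge, and each $f^B$ is non-zero at every vertex of its block $B$. Choose a block $B$ with a vertex $w$ that lies in no other block.

If $f^B$ has type (K) or (C), then it is constant on $B$ with coordinate sum $F(w)$. No vertex of $B$ can then lie in another block. Thus $H=B$, and (ii) or (iii) holds.

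If $f^B$ has type (M), then $L(w)=\{i\}$ for a color $i$ with $a_i=\mad(G)$. Every vertex of $H$ whose list contains $i$ then has list $\{i\}$. If a block $B'$ contains such a vertex, then $f_i^{B'}$ is positive there, and hence on all of $B'$. By connectivity, all lists on $H$ equal $\{i\}$, and (i) holds.

This proves Theorem~\ref{thm:listbrooks}. Taking all lists equal to $\{1,2\}$ gives Theorem~\ref{thm:brooks}, whose two obstructions are hard pairs.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:listgap}]
Put
\[\alpha_i=\frac{r_i}{r_i+1},\qquad A(v)=\sum_{i\in L(v)}\alpha_i,\qquad \sigma=\frac1{n+1},\qquad\delta=\frac{\sigma}{s+1}.\]
The hypothesis says that $\frac12\mad(G)\le A(v)+\frac{\delta}{12(s+1)}$. As $n\alpha_i$ is an integer smaller than $n$, we have
\begin{equation}\label{eq:gain}
1-\sigma\ \ge\ \sigma(n\alpha_i+1)\ =\ \alpha_i+\sigma(1-\alpha_i)\ \ge\ \alpha_i+\delta.
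\end{equation}
Let $G$ be a counterexample with the fewest vertices, and let $V=V(G)$.

\medskip\noindent\emph{Choosing the labels.}
As in~\cite{HW}, we select a set to be colored last. Let $S\subseteq V$ be a non-empty set minimizing
\[\rho(S)=\frac{e(S)+(1-\sigma)e(S,V\setminus S)}{|S|},\]
and, subject to that, minimizing $|S|$. Then $\rho(S)\le\rho(V)\le\frac12\mad(G)$. For $v\in S$, let $t(v)=|N(v)\setminus S|$ and $q(v)=\rho(S)-(1-\sigma)t(v)$, so that $q(S)=e(S)$.

If $S$ is split into non-empty sets $X$ and $X'$, then $\rho(X')>\rho(S)$, that is, $e(X')+(1-\sigma)e(X,X')>q(X')$. Subtracting this from $e(S)=q(S)$ gives $e(X)+\sigma e(X,X')<q(X)$. So Lemma~\ref{lem:labels}(b) applies to $G[S]$. It gives labels on $S$ and numbers $x_{uv}\ge\sigma\lceil np_{uv}\rceil$ such that $x_{uv}+x_{vu}=1$ and
\begin{equation}\label{eq:total}
\sum_{u\in N(v)\cap S}x_{uv}+(1-\sigma)t(v)\le A(v)+\frac{\delta}{12(s+1)}\qquad\text{for all }v\in S.
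\end{equation}

By minimality, $G-S$ has a coloring of the required kind. Fix one. For $v\in S$, obtain $L'(v)$ from $L(v)$ by deleting the colors of the neighbors outside $S$. From now on, the terminology of Section~\ref{sec:min} refers to $G[S]$, the lists $L'$, and the capacities $f_i(v)=\alpha_i$ for $i\in L'(v)$.

A good coloring has no cycle of color $i$ and no tree of color $i$ on $r_i+1$ vertices. It would complete the coloring of $G$, so none exists.

To verify~\eqref{eq:star}, suppose that $\ell_i(v)>\alpha_i$ for all $i\in L'(v)$. For each such $i$, the integers $\lceil np_{uv}\rceil$ over the neighbors $u$ of color $i$ sum to at least $n\alpha_i+1$. Each deleted color appears on a neighbor outside $S$. By~\eqref{eq:gain}, the left side of~\eqref{eq:total} is at least $A(v)+k\delta$, which is impossible. Thus~\eqref{eq:star} holds, and a state exists.

\medskip\noindent\emph{Tight components.}
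A tight component of color $i$ is connected and has exactly $\alpha_i<1$ edges per vertex. Hence it is a tree on $r_i+1$ vertices. Let $uv$ be one of its edges, with $j$ vertices on the side of $u$. Summing the loads on that side gives $j-1+p_{vu}=j\alpha_i$, and so
\begin{equation}\label{eq:grid}
p_{uv}=\frac{j}{r_i+1}.
\end{equation}

Let $H$ be the union of all tight components of all optimal colorings, and let $Z=V(H)$. Then $Z$ is non-empty, and each of its vertices is the hole of a state. By~\eqref{eq:grid}, on the edges of $H$ we have $np_{uv}\in\mathbb Z$ and $p_{uv}\ge1/(s+1)$.

For $v\in Z$, let the \emph{contribution} of a neighbor $u$ in $G$ be $p_{uv}$ if $uv\in E(H)$, be $1-\sigma$ if $u\notin S$, and be $x_{uv}$ otherwise. Let $\lambda(v)$ be the sum of these contributions minus $A(v)$. Each edge of $H$ has both ends in $Z$ and satisfies $p_{uv}+p_{vu}=x_{uv}+x_{vu}$. Summing~\eqref{eq:total} over $Z$ therefore gives
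\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_{v\in Z}\lambda(v)\le\frac{\delta|Z|}{12(s+1)}.
\end{equation}
Let $Y$ consist of the low vertices $v\in Z$ with $L'(v)=L(v)$, and let $W=Z\setminus Y$. We bound both sets in terms of $\Lambda$.

\medskip\noindent\emph{The set $W$.}
Let $v\in Z$ and fix a state with hole $v$. We split the contributions to $v$ into four groups.
\begin{enumerate}
\item Let $i$ be open. The neighbors in $S$ of color $i$ are joined to $v$ in $H$. There are at most $s$ of them, and they contribute exactly $\alpha_i$.
\item Let $i\in L'(v)$ not be open, so that $\ell_i(v)>\alpha_i$. Let $\beta_i$ be the part of $\ell_i(v)$ that comes from edges of $H$. The remaining shares sum to more than $\alpha_i-\beta_i$, and $n(\alpha_i-\beta_i)$ is an integer. So the neighbors in $S$ of color $i$ contribute at least
\[\beta_i+\sigma\bigl(n(\alpha_i-\beta_i)+1\bigr)\ge\alpha_i+\delta+\sigma\beta_i.\]
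\item Let $i\in L(v)\setminus L'(v)$. A neighbor of color $i$ outside $S$ contributes $1-\sigma\ge\alpha_i+\delta$.
\item A neighbor in $S$ whose color is not in $L'(v)$ contributes at least $\min\{\sigma,\frac1{s+1}\}\ge\delta$.
\end{enumerate}
Any remaining contributions are positive. Thus $\lambda(v)\ge0$. At most $ks$ edges of $H$ at $v$ fall in group~1, and each of the others adds at least $\delta$ to the lower bound on $\lambda(v)$. Hence $d_H(v)\le ks+\lambda(v)/\delta$.

If $v\in W$, then one of the groups 2--4 occurs, so $\lambda(v)\ge\delta$. Consequently,
\begin{equation}\label{eq:W}
|W|\le\frac\Lambda\delta\qquad\text{and}\qquad\sum_{v\in W}d_H(v)\le(ks+1)\frac\Lambda\delta.
\end{equation}

\medskip\noindent\emph{The set $Y$.}
Apply Lemma~\ref{lem:blocks} to each component of $G[Y]$. Since tight components are trees, the labels are constant on every block that contains a cycle. So $p_{uv}=\frac12$ for each edge $uv$ of $G[Y]$ that is not a bridge of $G[Y]$. Delete the bridges, and let $Q$ be the vertex set of a component of what remains. We claim that
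\begin{equation}\label{eq:Q}
A(Q)-e(Q)-1\ge\frac k{12}|Q|.
\end{equation}
For $|Q|=1$ this follows from $A(Q)\ge2k/3$ and $k\ge2$.

Otherwise $|Q|\ge3$. Take $v\in Q$ and a state with hole $v$. By~\eqref{eq:low}, the neighbors of $v$ in $Q$ have open colors. These colors are distinct, because each share is $\frac12$ and $\alpha_i<1$. For each such color $i$, \eqref{eq:grid} shows that $r_i$ is odd, so $\alpha_i-\frac12\ge\frac14$. Every other color of $L(v)$ has $\alpha_i>\frac14$. Therefore $A(v)-\frac12|N(v)\cap Q|\ge k/4$. Summing over $Q$ gives
\[A(Q)-e(Q)-1\ge\Bigl(\frac k4-\frac13\Bigr)|Q|\ge\frac k{12}|Q|,\]
as claimed.

There are at most as many bridges as sets $Q$, so~\eqref{eq:Q} yields $A(Y)-e(Y)\ge k|Y|/12$. By~\eqref{eq:low}, each $v\in Y$ satisfies $A(v)=\sum_{u\in N(v)\cap S}p_{uv}$, and all edges of $G[S]$ at $v$ belong to $H$. It follows that
\[\frac k{12}|Y|\le A(Y)-e(Y)\le e(Y,S\setminus Y)\le\sum_{v\in W}d_H(v).\]
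Together with~\eqref{eq:W} and~\eqref{eq:Lambda}, this gives
\[|Z|=|W|+|Y|\le\Bigl(1+12s+\frac{12}k\Bigr)\frac\Lambda\delta\le\frac{12s+7}{12s+12}\,|Z|,\]
which contradicts $Z\ne\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $r=\lceil a/(2-a)\rceil$ and $s=\lceil b/(2-b)\rceil$. Then $2\le r\le s$ and
\[\frac{2(r-1)}r<a\le\frac{2r}{r+1},\qquad\frac{2(s-1)}s<b\le\frac{2s}{s+1}.\]
The least common multiple $n$ of $r+1$ and $s+1$ satisfies $n+1\le(s+1)^2$. Also $s+1<3/(2-b)$. So
\[\frac1{6(s+1)^2(n+1)}>\frac{(2-b)^4}{486}.\]
By Theorem~\ref{thm:listgap}, $V(G)$ splits into two sets inducing forests with components of order at most $r$ and $s$, respectively. The maximum average degrees of these forests are smaller than $a$ and $b$.
\end{proof}

\section{Applications in graph colorings}

Both applications use Theorem~\ref{thm:listgap} with all $r_i$ equal.

\begin{proof}[Proof of Theorem~\ref{thm:clustered}]
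Let $c=\lceil m/(2k-m)\rceil$. Since $m>2$ and $0<2k-m\le2$, we have $c\ge2$ and $k\ge2$. The inequality $c(2k-m)\ge m$ is equivalent to $m\le\frac{2c}{c+1}k$. So Theorem~\ref{thm:listgap} applies with $r_i=c$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
For the first statement, apply Theorem~\ref{thm:listgap} with $r_i=d+1$ for all $i$, so that $s+1=n=d+2$.

For the second, we use~\cite[Corollary~2]{GKKLP}: if $a_1,\ldots,a_t>0$ and $\mad(G)<\sum_ja_j$, then $V(G)$ has a partition with $\mad(G[V_j])<a_j$ for all $j$. Take $\lfloor k/2\rfloor$ of the numbers $a_j$ equal to $2\cdot\frac{2d+2}{d+2}+\varepsilon_d$ and, if $k$ is odd, one more equal to $\frac{2d+2}{d+2}$. By the first statement, each part of the former kind can be colored with two colors of its own. The part of the latter kind contains no tree on $d+2$ vertices, so it needs only one color.
\end{proof}

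\section{Concluding remarks}

The gain in Theorem~\ref{thm:gap} has to vanish as $a$ and $b$ tend to $2$. Indeed, $K_5$ has no partition into two induced forests, so $g(a,b)\le4$ for $a,b\le2$. Our constants are not optimal, however. For $a=b=\frac43$, Theorem~\ref{thm:listgap} gives $\frac83+\frac1{216}$, while the true value is $\frac{14}5$~\cite{BKY}.

When $\max\{a,b\}\ge2$, we settle the case $\mad(G)=a+b$ but do not raise the threshold, because the rounding in~\eqref{eq:gain} gains only for capacities below $1$. We leave open whether $g(a,b)>a+b$ whenever at least one of $a,b$ is not an integer. By Theorem~\ref{thm:brooks}, equality for such a pair could not be witnessed by a single graph.

\begin{thebibliography}{99}

\bibitem{BM} B.~Bollob\'as and B.~Manvel. Optimal vertex partitions. \emph{Bull. London Math. Soc.}, 11:113--116, 1979.

\bibitem{Borodin} O.~V. Borodin. On decomposition of graphs into degenerate subgraphs (in Russian). \emph{Diskret. Analiz}, 28:3--11, 1976.

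\bibitem{BKT} O.~V. Borodin, A.~V. Kostochka, and B.~Toft. Variable degeneracy: extensions of Brooks' and Gallai's theorems. \emph{Discrete Math.}, 214:101--112, 2000.

\bibitem{BKY} O.~V. Borodin, A.~V. Kostochka, and M.~Yancey. On 1-improper 2-coloring of sparse graphs. \emph{Discrete Math.}, 313:2638--2649, 2013.

\bibitem{CKY} I.~Choi, A.~V. Kostochka, and M.~Yancey. Partition of sparse multigraphs into a forest and a forest with restrictions. arXiv:2505.17408, 2025.

\bibitem{Barbados} L.~Cook and S.~Spirkl, editors. Open problems for the Barbados Graph Theory Workshop, 2019.

\bibitem{CY} D.~W. Cranston and M.~P. Yancey. Vertex partitions into an independent set and a forest with each component small. \emph{SIAM J. Discrete Math.}, 35, 2021. arXiv:2006.11445.

\bibitem{ERT} P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor. Choosability in graphs. \emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{Gallai} T.~Gallai. Kritische Graphen I. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8:165--192, 1963.

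\bibitem{GKKLP} A.~Grzesik, L.~Kopfov\'a, G.~Kucheriya, B.~Li, and M.~Prorok. Proof of the mad conjecture and its coloring applications. arXiv:2610.04645, 2026.

\bibitem{HS} F.~Havet and J.-S. Sereni. Improper choosability of graphs and maximum average degree. \emph{J. Graph Theory}, 52:181--199, 2006.

\bibitem{HW} K.~Hendrey and D.~R. Wood. Defective and clustered choosability of sparse graphs. \emph{Combin. Probab. Comput.}, 28:791--810, 2019.

\bibitem{NS} W.~Nadara and M.~Smulewicz. Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph. \emph{Electron. J. Combin.}, 29, 2022. arXiv:1909.10701.

\bibitem{Rabern} L.~Rabern. Destroying noncomplete regular components in graph partitions. \emph{J. Graph Theory}, 72:123--127, 2013.

\end{thebibliography}

\end{document}
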